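\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ot}{\tilde{O}}
\newcommand{\FP}{\mathrm{FalsePositives}}

\title{A Short Proof for Approximating Pareto Sum\\ via Bounded Monotone Min-Plus Convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adding two planar point sets and keeping only the minimal points of the result yields their Pareto sum. Gokaj, K\"unnemann, Storandt and Truschel (2026) showed that, for sets of $n$ points in $[0,W]^2$, the Pareto sum can be approximated with additive error $\epsilon W$ in time $\Ot(n+(1/\epsilon)^{1.5})$, and that this task is fine-grained equivalent to Bounded Monotone Min-Plus Convolution. Their running time rests on the multi-scale convolution algorithm of Chi, Duan, Xie and Zhang (STOC~'22). How much of that machinery is needed?

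We give a short, self-contained proof of both results. Its core is a new $\Ot(N^{1.5})$-time Las Vegas algorithm for the convolution problem, which consists of one polynomial multiplication and one sweep over the output. It needs no scaling of values, no recursion and no lists of segments. The approximation that we obtain consists of actual points of the Minkowski sum.
\end{abstract}

\section{Introduction}

Algorithms that optimize two criteria at once often have to join two families of partial solutions and then discard every combination that another one beats in both criteria. If the cost vectors of the families are $P,Q\subset\mathbb{R}^2$, what remains is the \emph{Pareto sum}: the set of coordinatewise minimal points of $P+Q=\{p+q \mid p\in P,\ q\in Q\}$.

Gokaj, K\"unnemann, Storandt and Truschel~\cite{GKST26} studied this problem with an additive error $\epsilon W$, for sets of at most $n$ points in $[0,W]^2$. They proved that it is fine-grained equivalent to Bounded Monotone Min-Plus Convolution. From this they derived a running time of $\Ot(n+(1/\epsilon)^{1.5})$ if the output points only have to be close to $P+Q$, and of $\Ot(n+(1/\epsilon)^{1.6})$ if they have to belong to $P+Q$.

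The reductions behind this theorem are elementary. The difficulty lies in the convolution algorithm of Chi, Duan, Xie and Zhang~\cite{CDXZ22}, whose $\Ot(N^{1.5})$-time version is invoked as a black box. In this paper, we replace that algorithm by a much simpler one and prove the whole theorem from scratch. The only outside facts we use are fast polynomial multiplication and Chebyshev's bound on the size of primes.

\subsection{Related Work}

Exact algorithms for Pareto sum, and a reduction from min-plus convolution to it, are due to Funke, Hespe, Sanders, Storandt and Truschel~\cite{FHSST25}. For monotone arrays of length $N$ with entries $O(N)$, Chan and Lewenstein~\cite{CL15} gave the first strongly subquadratic convolution algorithm, using additive combinatorics. Chi, Duan, Xie and Zhang~\cite{CDXZ22} reached expected time $\Ot(N^{1.5})$. They count sums modulo a random prime by FFT and then subtract the false positives; see~\cite{KPS25} for the same principle applied to 3SUM. A single round of their method gives the exponent $1.6$. To reach $1.5$, they split the instance into nine by residues, solve a coarse instance, and recover the remaining bits one at a time. Each bit needs a polynomial multiplication and an update of lists of erroneous segments.

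The most streamlined treatment we know is by Jin, Park, Saha and Xu~\cite{JPSX26}, who also obtain a deterministic bound of $N^{1.5+o(1)}$. Even if their choice of modulus is replaced by a random prime, their proof retains a recursion on halved values, a splitting by residues, and a hierarchy of active segments. The extension to barely monotone arrays by Hajiaghayi, Mittal and Seddighin~\cite{HMS26} also uses bit-by-bit refinement and segments.

Output points in $P+Q$ require \emph{witnesses} for the convolution. In~\cite{GKST26} these are obtained by modifying the $\Ot(N^{1.6})$-time algorithm along the lines of Alon and Naor~\cite{AN96}. Bringmann and Cassis~\cite[Lemma~9]{BC22} had shown that witnesses can be extracted from any algorithm for the values, by random isolation in the style of Seidel~\cite{Seidel92}. A deterministic alternative appears in~\cite{CLMZ26}.

\subsection{Our Contributions}

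\begin{itemize}
\item We solve Bounded Monotone Min-Plus Convolution in expected time $\Ot(N^{1.5})$ with a short algorithm and a one-page analysis (Theorem~\ref{thm:conv}).
\item We deduce that an $\epsilon W$-approximate Pareto sum contained in $P+Q$ can be computed in expected time $O(n)+\Ot((1/\epsilon)^{1.5})$ (Corollary~\ref{cor:main}). This covers both upper bounds of~\cite{GKST26}.
\item We prove both directions of the fine-grained equivalence, for both notions of approximation, with and without witnesses (Theorems~\ref{thm:upper} and~\ref{thm:lower}, Corollary~\ref{cor:equiv}).
\end{itemize}

We keep from~\cite{CDXZ22} the idea of counting modulo a prime and subtracting false positives. Two observations remove everything else. First, the output is monotone, so it can be traced with $O(N)$ tests of the form ``does the value $v$ occur at position $k$?'', and all tests can share one FFT. This replaces the scaling of values. Second, the false positives of a test can be counted by one left-to-right walk, which always jumps as far as the distance to the nearest false value allows. This replaces the segment lists. The step rule resembles sphere tracing in computer graphics~\cite{Hart96}, and its analysis, a single harmonic sum, takes the place of the level-by-level count of segments in~\cite{CDXZ22,JPSX26}.

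What is new here is this algorithm and its analysis. The reductions in Section~\ref{sec:approx} are condensed versions of those in~\cite{GKST26,FHSST25}, and the witness lemma is that of~\cite{BC22}. We prove them in full so that the paper stands alone. The exponent $1.5$ for outputs in $P+Q$ is not stated in~\cite{GKST26}, but it also follows by combining that paper with~\cite{CDXZ22,BC22}.

\section{Bounded Monotone Min-Plus Convolution}\label{sec:conv}

We write $[n]:=\{0,1,\dots,n\}$, and $\Ot$ hides polylogarithmic factors. We work on a word RAM; in Section~\ref{sec:approx}, arithmetic, comparison and rounding of real coordinates also take constant time. Our randomized algorithms are Las Vegas, that is, their output is always correct.

\begin{definition}[Bounded Monotone Min-Plus Convolution]
The input consists of non-increasing arrays $A,B$, indexed by $[N-1]$, with entries in $[U]$, where $N\ge2$ and $U=O(N)$. For $k\in[2N-2]$ let
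\[
I_k:=\{i\in[N-1] \mid k-i\in[N-1]\}
\qquad\text{and}\qquad
\sigma_k(i):=A[i]+B[k-i] \quad (i\in I_k).
\]
The task is to compute $C[k]:=\min_{i\in I_k}\sigma_k(i)$ for all $k$. An index $i\in I_k$ with $\sigma_k(i)=C[k]$ is a \emph{witness} for $k$.
\end{definition}

The array $C$ is non-increasing. Indeed, if $i$ is a witness for $k<2N-2$, then one of the indices $i$ and $k-i$ can be incremented, and this does not increase the sum.

\begin{theorem}\label{thm:conv}
Algorithm~\ref{alg:conv} solves Bounded Monotone Min-Plus Convolution in expected time $\Ot(N^{1.5})$.
\end{theorem}

\begin{algorithm}[ht]
\caption{MonotoneMinPlus$(A,B)$}\label{alg:conv}
\begin{algorithmic}
\STATE $m\gets$ a uniformly random prime among the first $\lceil\sqrt N\rceil$ primes
\STATE by one FFT, compute $H[k,r]:=|\{i\in I_k \mid \sigma_k(i)\equiv r \pmod m\}|$ for all $k$ and all $r\in[m-1]$
\STATE $v\gets0$
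\FOR{$k=2N-2$ down to $0$}
  \STATE \textbf{while} $H[k,\,v\bmod m]=\FP(k,v)$ \textbf{do} $v\gets v+1$
  \STATE $C[k]\gets v$
\ENDFOR
\RETURN $C$
\end{algorithmic}
\end{algorithm}

By Chebyshev's bound, the first $\lceil\sqrt N\rceil$ primes are at most some $M=O(\sqrt N\log N)$, so a sieve lists them in time $\Ot(\sqrt N)$.

We now describe the subroutine. Fix $k$ and $v$. An index $i\in I_k$ is a \emph{false positive} if $\sigma_k(i)-v$ is a \emph{nonzero} multiple of $m$. For $i\in I_k$ define
\[
d(i):=\min\bigl\{\,|\sigma_k(i)-v-z| \;\bigm|\; z\in m\mathbb{Z}\setminus\{0\}\bigr\}
\qquad\text{and}\qquad
\tau(i):=i-A[i]+B[k-i].
\]
Both can be evaluated in constant time, and the false positives are the zeros of $d$. The function $\tau$ limits how fast $d$ can change. For $i\le j$ in $I_k$ we have
\[
\tau(j)-\tau(i)=(j-i)+\bigl(A[i]-A[j]\bigr)+\bigl(B[k-j]-B[k-i]\bigr),
\]
and all three terms are nonnegative. So $\tau$ is strictly increasing, it rises by at most $N+2U$ in total, and
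\begin{equation}\label{eq:lip}
|d(j)-d(i)|\le|\sigma_k(j)-\sigma_k(i)|\le\tau(j)-\tau(i).
\end{equation}
Hence, starting from $i$, we cannot meet another false positive until $\tau$ has risen by $d(i)$. Algorithm~\ref{alg:walk} jumps straight to that place. Note that sums close to $v$ itself do not slow it down, because $z=0$ is excluded from the definition of $d$.

\begin{algorithm}[ht]
\caption{$\FP(k,v)$}\label{alg:walk}
\begin{algorithmic}
\STATE $i\gets\min I_k$, \quad $c\gets0$
\LOOP
  \STATE \textbf{if} $d(i)=0$ \textbf{then} $c\gets c+1$
  \STATE by binary search, find the least $j\in I_k$ with $j>i$ and $\tau(j)-\tau(i)\ge d(i)$
  \STATE \textbf{if} there is no such $j$ \textbf{then return} $c$ \textbf{else} $i\gets j$
\ENDLOOP
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:walk}
Algorithm~\ref{alg:walk} returns the number of false positives. For fixed $k\in[2N-2]$ and $v\in[2U]$, its expected running time over the choice of $m$ is $O(\sqrt N\log^3N)$.
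\end{lemma}

\begin{proof}
Let $t\in I_k$ be an index that the walk does not visit, and let $i$ be the last visited index before it. Then $\tau(t)-\tau(i)<d(i)$, so~\eqref{eq:lip} gives
\begin{equation}\label{eq:skip}
0<d(t)<2d(i).
\end{equation}
In particular, no false positive is skipped, and the count is correct.

To bound the number of jumps, let $t$ range over $I_k$ without its last element, and put
\[
\Phi:=\sum_t\frac{\tau(t+1)-\tau(t)}{1+d(t)}.
\]
Consider a jump from $i$ to $j$. By~\eqref{eq:skip}, the terms with $i\le t<j$ add up to at least
\[
\frac{\tau(j)-\tau(i)}{1+2d(i)}\;\ge\;\frac{\max\{1,d(i)\}}{1+2d(i)}\;\ge\;\frac13 .
\]
Different jumps use different terms, so there are at most $3\Phi$ jumps.

It remains to bound $\mathbb{E}[\Phi]$. Fix $t$ and let $x:=\sigma_k(t)-v$, which does not depend on $m$ and satisfies $|x|\le2U$. A nonzero multiple of $m$ nearest to $x$ is within distance $m$ of $x$, so its absolute value is at most $Z:=2U+M=O(N)$. An integer $z$ with $0<|z|\le Z$ has at most $\log_2Z$ prime divisors, and thus $m$ divides it with probability at most $(\log_2Z)/\sqrt N$. Therefore
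\[
\mathbb{E}\Bigl[\frac1{1+d(t)}\Bigr]
\;\le\;\sum_{0<|z|\le Z}\frac{\Pr[m\text{ divides }z]}{1+|x-z|}
\;=\;O\Bigl(\frac{\log^2N}{\sqrt N}\Bigr),
\]
where the last step bounds a harmonic sum. The numerators in $\Phi$ do not depend on $m$ and add up to at most $N+2U=O(N)$. Hence $\mathbb{E}[\Phi]=O(\sqrt N\log^2N)$. Each iteration takes time $O(\log N)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
To obtain $H$, multiply the polynomials
\[
\sum_{i\in[N-1]}X^{2mi+(A[i]\bmod m)}
\qquad\text{and}\qquad
\sum_{j\in[N-1]}X^{2mj+(B[j]\bmod m)}.
\]
Two residues add up to less than $2m$, so $H[k,r]$ is the sum of the coefficients of $X^{2mk+r}$ and $X^{2mk+m+r}$ in the product. The degrees are less than $2mN$, so the FFT takes time $\Ot(mN)=\Ot(N^{1.5})$.

By Lemma~\ref{lem:walk}, the difference $H[k,v\bmod m]-\FP(k,v)$ is exactly the number of $i\in I_k$ with $\sigma_k(i)=v$. When iteration $k$ begins, $v$ equals $0$ or, by induction, $C[k+1]$. In both cases $v\le C[k]$, so the while loop stops precisely at $v=C[k]$. This proves correctness.

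Each call to $\FP$ either increments $v$, which never exceeds $2U$, or ends an iteration. So there are at most $2U+2N-1=O(N)$ calls. Since every test is answered exactly, the sequence of tested pairs $(k,v)$ is determined by $C$ and does not depend on $m$. We may therefore apply Lemma~\ref{lem:walk} to each call, and by linearity of expectation all calls together take expected time $O(N^{1.5}\log^3N)$.
\end{proof}

Witnesses cost only a polylogarithmic factor more. The short proof of this known fact is given in Appendix~\ref{sec:witness}.

\begin{lemma}[Bringmann and Cassis~\cite{BC22}]\label{lem:witness}
A witness for every $k\in[2N-2]$ can be found with an expected number of $O(\log^3N)$ calls to an algorithm for Bounded Monotone Min-Plus Convolution on arrays of length $N$, and expected additional time $\Ot(N)$.
\end{lemma}

\section{Additive Approximation of Pareto Sums}\label{sec:approx}

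We write a point as $p=(p.x,p.y)$ and compare points coordinatewise. A \emph{Pareto set} contains no distinct points $s,s'$ with $s\le s'$. The \emph{Pareto front} of a finite set consists of its minimal points and can be found by sorting. We use the two notions of approximation from~\cite{GKST26}.

\begin{definition}[Approximate Pareto sum]\label{def:approx}
Let $P,Q\subset\mathbb{R}^2$ be finite and nonempty, and let $\Delta>0$. A Pareto set $\tilde S$ is a \emph{$\Delta$-approximation} of their Pareto sum if
\begin{enumerate}
\item[(1)] every $s\in P+Q$ has some $\tilde s\in\tilde S$ with $\tilde s\le s+(\Delta,\Delta)$, and
\item[(2)] $\tilde S\subseteq P+Q$.
\end{enumerate}
It comes \emph{with witnesses} if each of its points is given as a sum $p+q$ with $p\in P$ and $q\in Q$. A Pareto set $\tilde S$ is a \emph{weak} $\Delta$-approximation if it satisfies (1) and
\begin{enumerate}
\item[(2$'$)] every $\tilde s\in\tilde S$ has some $s\in P+Q$ with $s\le\tilde s\le s+(\Delta,\Delta)$.
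\end{enumerate}
\end{definition}

Every $\Delta$-approximation is also a weak one. Let $P,Q\subset[0,W]^2$ have at most $n$ points each. Translating an input set merely translates $P+Q$, so we may assume that the smallest $x$-coordinate in each set is $0$. Algorithm~\ref{alg:approx} records the lower staircase of each set on a grid of width $\Delta/2$ and convolves the two staircases.

\begin{algorithm}[ht]
\caption{ApproximateParetoSum$(P,Q,\Delta)$}\label{alg:approx}
\begin{algorithmic}
\STATE $t\gets\Delta/2$, \quad $N\gets\lceil W/t\rceil+1$
\FOR{$i\in[N-1]$}
  \STATE $a_i\gets$ a lowest point of $\{p\in P\mid p.x\le ti\}$, \quad $A[i]\gets\lceil a_i.y/t\rceil$
  \STATE $b_i\gets$ a lowest point of $\{q\in Q\mid q.x\le ti\}$, \quad $B[i]\gets\lceil b_i.y/t\rceil$
\ENDFOR
\STATE compute the min-plus convolution $C$ of $A,B$, and a witness $i_k$ for each $k\in[2N-2]$
\RETURN the Pareto front of $\{a_{i_k}+b_{k-i_k}\mid k\in[2N-2]\}$
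\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:upper}
Let $N=\lceil2W/\Delta\rceil+1$. A $\Delta$-approximation with witnesses can be computed in time $O(n+N\log N)$ plus one Bounded Monotone Min-Plus Convolution of length $N$ with witnesses. For a weak $\Delta$-approximation, the convolution values suffice.
\end{theorem}

\begin{proof}
The arrays $A,B$ are non-increasing with entries in $[N-1]$. They can be built in time $O(n+N)$ by bucketing the points according to $\lceil p.x/t\rceil$ and taking prefix minima. The final Pareto front takes time $O(N\log N)$.

Let $\bar p$ denote the point $p$ with both coordinates rounded up to multiples of $t$, so that $p\le\bar p\le p+(t,t)$. Put $g_k:=t\cdot(k,C[k])$. Since $\bar a_i\le t\cdot(i,A[i])$ and $\bar b_j\le t\cdot(j,B[j])$, we have
\begin{equation}\label{eq:below}
a_{i_k}+b_{k-i_k}\;\le\;\bar a_{i_k}+\bar b_{k-i_k}\;\le\;g_k .
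\end{equation}
Conversely, let $p\in P$ and $q\in Q$, and set $i:=\lceil p.x/t\rceil$ and $j:=\lceil q.x/t\rceil$. Then $p$ is a candidate for $a_i$ and $q$ is a candidate for $b_j$, which gives
\begin{equation}\label{eq:above}
g_{i+j}\;\le\;t\cdot(i+j,\,A[i]+B[j])\;\le\;\bar p+\bar q\;\le\;p+q+(\Delta,\Delta).
\end{equation}
By \eqref{eq:below} and \eqref{eq:above}, the points $a_{i_k}+b_{k-i_k}$ satisfy condition~(1), and passing to their Pareto front preserves this. Condition~(2) holds by construction.

If no witnesses are available, return the Pareto front of the points $g_k$ instead. Condition~(1) follows from~\eqref{eq:above}. For a point $g_k$ on this front, \eqref{eq:below} and \eqref{eq:above} yield $p\in P$, $q\in Q$ and $k'$ with $g_{k'}\le\bar p+\bar q\le g_k$. As $g_k$ is minimal, $g_k=\bar p+\bar q$, which proves~(2$'$).
\end{proof}

Combining Theorem~\ref{thm:conv}, Lemma~\ref{lem:witness} and Theorem~\ref{thm:upper} gives the main upper bound.

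\begin{corollary}\label{cor:main}
For sets $P,Q$ of at most $n$ points in $[0,W]^2$ and any $\epsilon>0$, an $\epsilon W$-approximation of their Pareto sum, with witnesses, can be computed in expected time $O(n)+\Ot((1/\epsilon)^{1.5})$.
\end{corollary}

For integer coordinates, a $\frac12$-approximation is the exact Pareto sum. So we also recover the $\Ot(W^{1.5})$ bound of~\cite{GKST26} for Pareto sets in $[W]^2$.

We turn to the converse reduction. It applies even to algorithms that only handle one polynomial relation between $\Delta$ and $W$.\footnote{The restriction $\alpha<1$ is implicit in~\cite{GKST26}. For $\alpha\ge1$, the ratio $W/\Delta$ is bounded.}

\begin{theorem}\label{thm:lower}
Fix $0\le\alpha<1$ and $c\ge1$. Suppose that, whenever $\Delta=\Theta(W^\alpha)$, a weak $\Delta$-approximation for Pareto sets of size $n$ in $[0,W]^2$ can be computed in time $O(n+(W/\Delta)^c)$. Then Bounded Monotone Min-Plus Convolution can be solved in time $O(N^c)$. If the algorithm returns a $\Delta$-approximation with witnesses, we also obtain witnesses for the convolution. The same holds with $\Ot$ in place of $O$, and for expected running times.
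\end{theorem}

\begin{proof}
Add $N-i$ to $A[i]$ and to $B[i]$ for every $i$. This adds $2N-k$ to $C[k]$ and keeps all witnesses. So we may assume that $A$, $B$ and $C$ are strictly decreasing, and that $A,B$ have entries in $[U]$ for some $U=O(N)$. Let $\Delta:=\lceil N^{\alpha/(1-\alpha)}\rceil$, and consider the Pareto sets
\[
P:=\{2\Delta\cdot(i,A[i])\mid i\in[N-1]\},\qquad Q:=\{2\Delta\cdot(j,B[j])\mid j\in[N-1]\}.
\]
They lie in $[0,W]^2$ for $W:=2\Delta(N+U)=\Theta(N^{1/(1-\alpha)})$. Hence $\Delta=\Theta(W^\alpha)$ and $W/\Delta=O(N)$, and we obtain a weak $\Delta$-approximation in time $O(N^c)$.

Divide its points by $2\Delta$ and round their coordinates down. By~(2$'$), each resulting point has the form $(k',y)$ with $y=\sigma_{k'}(i)\ge C[k']$ for some $i\in I_{k'}$. By~(1), for every $k$ one of these points satisfies $k'\le k$ and $y\le C[k]$. Since $C$ is strictly decreasing, this point is $(k,C[k])$. Thus $C[k]$ is the least height of a resulting point in column $k$, and one scan finds all of $C$. If the corresponding output point is given as $p+q$, then $p.x/(2\Delta)$ is a witness for $k$.
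\end{proof}

\begin{corollary}\label{cor:equiv}
For every $c\ge1$, if one of the following tasks has a Las Vegas algorithm with the stated expected running time, then all of them do:
\begin{enumerate}
\item[(a)] Bounded Monotone Min-Plus Convolution, in time $\Ot(N^c)$;
\item[(b)] the same problem with witnesses, in time $\Ot(N^c)$;
\item[(c)] $\epsilon W$-approximate Pareto sum, in time $\Ot(n+(1/\epsilon)^c)$;
\item[(d)] weak $\epsilon W$-approximate Pareto sum, in time $\Ot(n+(1/\epsilon)^c)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Lemma~\ref{lem:witness} gives (a)$\Rightarrow$(b), Theorem~\ref{thm:upper} gives (b)$\Rightarrow$(c), the implication (c)$\Rightarrow$(d) is immediate, and Theorem~\ref{thm:lower} gives (d)$\Rightarrow$(a).
\end{proof}

\section{Future Work \& Discussion}

The authors of~\cite{GKST26} ask whether the exponent $1.5$ can be realized in an efficient implementation, and point to the nine subinstances and the many offsets in~\cite{CDXZ22} as obstacles. Algorithm~\ref{alg:conv} has neither. We have not implemented it, however, and its table $H$ occupies $\Ot(N^{1.5})$ words, so we make no claim about its practical speed. Can the space be reduced to near-linear? It would also be interesting to choose the modulus deterministically at polylogarithmic cost, which would sharpen the $N^{1.5+o(1)}$ bound of~\cite{JPSX26}.

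\appendix
\section{Witness Reporting}\label{sec:witness}

The following argument uses the masks of Bringmann and Cassis~\cite{BC22} and the random isolation of Seidel~\cite{Seidel92}.

\begin{proof}[Proof of Lemma~\ref{lem:witness}]
First compute $C$. For a set $R\subseteq[N-1]$, consider the arrays
\[
A_R[i]:=2A[i]+N-i+\mathbf{1}[i\notin R]
\qquad\text{and}\qquad
B^*[j]:=2B[j]+N-j.
\]
They are non-increasing and have entries $O(N)$. Their convolution at $k$ equals $2C[k]+2N-k$ if and only if $R$ contains a witness for $k$. So one call \emph{tests} the set $R$ for all $k$ simultaneously.

A \emph{trial} picks $\ell$ uniformly from $\{1,\dots,\lceil\log_2N\rceil+1\}$ and puts each index into $R$ independently with probability $\rho:=2^{-\ell}$. For each of the $\lceil\log_2N\rceil$ bit positions $b$, it tests the set of those $i\in R$ whose $b$-th bit is $1$. For each $k$, it reads the answers as the bits of an integer, and keeps this integer if a direct check shows it to be a witness. If $R$ contains exactly one witness for $k$, the answers spell out that witness.

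Suppose that $k$ has $s\ge1$ witnesses. With probability $\Omega(1/\log N)$ the trial picks $\ell=\lceil\log_2s\rceil+1$, and then $1/4<s\rho\le1/2$. In this case, $R$ contains exactly one witness with probability
\[
s\rho(1-\rho)^{s-1}\;\ge\;s\rho(1-s\rho)\;\ge\;1/8 .
\]
By a union bound, a batch of $O(\log^2N)$ trials finds witnesses for all $k$ with probability at least $1/2$. We repeat batches until every $k$ has a witness, which takes at most two batches in expectation. Each trial uses $O(\log N)$ calls and $O(N\log N)$ additional time.
\end{proof}

\end{document}
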